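\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Sharp mixed-norm estimates for radial projections]{Sharp mixed-norm estimates for radial projections of Frostman measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu,\nu$ be Frostman measures on $\R^d$ of exponents $s,t$, and let $\pi^y\mu(V)$ be the integral of $\mu$ over $y+V^\perp$, $V\in G(d,n)$. We improve Liu's estimates for
$$\int\|\pi^y\mu\|_{L^p(G(d,n))}^q\,d\nu(y),\qquad t\le n.$$
\begin{itemize}
\item For radial projections ($n=d-1$) we find the optimal range of $(p,q)$, up to endpoints, when $3s+t\ge4d-3$. This includes all $s\ge d-\frac12$, where it gives the exact size of the jump of $p$ at $s+t=2n$.
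\item For the other $s,t$ we determine the critical $p$ to within $\frac1{40}$, and we show that closing the gap entirely would solve a problem of arithmetic Kakeya type.
\item For $n\le d-2$ we obtain a range of $p$ that is optimal when $s>d-1$.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Marstrand's projection theorem \cite{Mar54}, in the form given by Kaufman \cite{Kau68}, says that a planar measure of dimension greater than $1$ has an $L^2$ projection in almost every direction. Higher integrability of orthogonal projections was studied by D\k{a}browski, Orponen and Villa \cite{DOV22}, and Yi \cite{Yi1,Yi2} has recently found all admissible mixed norms for projections onto lines. Radial projections are less well understood. There are sharp results on their dimension \cite{OSW24}, but we know of no sharp integrability exponent for a thin set of viewpoints.

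For $V\in G(d,n)$ and $\mu$ with continuous density, put
$$\pi^y\mu(V)=\int_{y+V^\perp}\mu\,d\mathcal H^{d-n}.$$
If $n=d-1$, this is the radial projection of $|x-y|^{1-d}d\mu(x)$ from $y$. We call $\mu$ \emph{$s$-Frostman} if $\mu(B(x,r))\lesssim r^s$ for all $x,r$. All measures are supported in a fixed bounded set. We ask for which $p,q\in[1,\infty)$
\begin{equation}\label{main}
\int\|\pi^y\mu\|_{L^p(G(d,n))}^q\,d\nu(y)\lesssim1
\end{equation}
holds for all $s$-Frostman $\mu$ and all $t$-Frostman $\nu$.

Orponen \cite{Orp19} proved \eqref{main} for some $p=q>1$ when $n=d-1$, $s>n$ and $s+t>2n$. The threshold $s+t=2n$ cannot be lowered in this case \cite{Orp18}. The best previous result is the main theorem of Liu \cite{Liu24}. It is stated in terms of energies and amplitudes. For Frostman measures with $0<t\le n$ and $s+t>2n$, it gives \eqref{main} when
\begin{equation}\label{liu}
p<\frac n{n+t}\Big(2+\frac{s+t-2n}{d-s}\Big)
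\end{equation}
and $q$ lies in an explicit range; one is free to decrease $t$ first. Liu noticed that this exponent does not tend to $1$ as $s+t\to2n$. He left open how large the jump is, and whether \eqref{liu} is sharp.

We begin with $n=d-1$. Write
$$u=d-s,\qquad\alpha=1-u,\qquad\sigma=t-d+2,$$
so that the hypotheses above become $0<u<\sigma\le1$. Define
$$\zeta_0=0,\qquad\zeta_{i+1}=4\zeta_i+1+\sigma-2u,\qquad\Lambda=\sum_{i\ge0}4^{-i}(u-\zeta_i)_+,$$
$$p_0=1+\Big(\frac u\alpha+\frac\Lambda\sigma\Big)^{-1},\qquad p_*=1+\Big(\frac u\alpha+\frac u\sigma\Big)^{-1}.$$
Then
\begin{equation}\label{Lambda}
u\le\Lambda\le u+\tfrac13(3u-1-\sigma)_+\le\tfrac43u,
\end{equation}
and $\Lambda>u$ is possible only if $u>\frac12$.

\begin{thm}\label{thm1}
Suppose $n=d-1$, $t\le d-1$ and $2(d-1)-t<s<d$.
\begin{enumerate}
\item[(a)] The estimate \eqref{main} holds if $p<p_0$ and $q<\frac\sigma\Lambda\,p'$.
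\item[(b)] It fails if $p>p_*$ or $q>\frac\sigma u\,p'$. If $p>p_*$, there are even an $s$-Frostman measure $\mu$ and a compact set $F$ with $\dim_{\mathcal H}F\ge t$ such that $\pi^y\mu\notin L^p$ for every $y\in F$.
\end{enumerate}
\end{thm}

The two parts match when $\sigma\ge3u-1$.

\begin{corollary}\label{cor}
Suppose in addition that $3s+t\ge4d-3$, which is automatic if $s\ge d-\frac12$. Then, up to endpoints, \eqref{main} holds if and only if
$$p<1+\frac{(s-d+1)(t-d+2)}{(d-s)(s+t-2d+3)}\quad\text{and}\quad q<\frac{t-d+2}{d-s}\,p'.$$
In particular, for $s\ge d-\frac12$ the critical $p$ jumps from $1$ to $s-d+2$ on the line $s+t=2(d-1)$.
\end{corollary}

Liu's range is contained in the one obtained from (a) by replacing $\Lambda$ with $u/\alpha$. Since $\Lambda<u/\alpha$, Theorem \ref{thm1} is a strict improvement for all $s,t$. For example, when $d=2$, $s=\frac32$, $t=1$, the exponents of Orponen and Liu are $\frac43$ and $\frac32$, while the true one is $\frac53$.

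We do not determine the optimal range when $3s+t<4d-3$. There we show that $p_*-p_0<\frac1{40}$, and that sharpness of (b) for all $s,t$ would imply a statement of arithmetic Kakeya type. See Section \ref{sec-rest}.

Next we turn to fibres of dimension at least two.

\begin{thm}\label{thm2}
Suppose $n\le d-2$ and $n<s<d$. Let $m=\min\{n,d-s\}$.
\begin{enumerate}
\item[(i)] If $s>n+1$, then $\|\pi^y\mu\|_{L^p(G(d,n))}\lesssim1$ for every $y$, provided
$$p<2+\frac{s-n-1}m.$$
If moreover $s\ge d-1$ and $t\le d-2$, then \eqref{main} fails for all $q$ when $p$ exceeds this value.
\item[(ii)] If $s\le n+1$ and $2n-s<t\le n$, then \eqref{main} holds for
$$q=p<\begin{cases}1+\frac{s-1}{s+t-1}\big(1+\frac{s+t-2n}m\big),&t\le s-1,\\[3pt]
1+\frac{n-t}{2(n+1-s)}+\frac{s+t-2n}{2m},&t>s-1.\end{cases}$$
\end{enumerate}
\end{thm}

This range of $p$ always contains \eqref{liu}, and it is strictly larger when $n\ge2$ and $t<n$. Part (i) is a spherical counterpart of the estimate in \cite{DOV22}. It shows that no lower bound on $t$ is needed once $s>n+1$.

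The $L^2$ argument in Lemma \ref{lem-L2} goes back to \cite{Orp19,Liu24}. We add to it the observation that directions in which $\mu$ is heavy cannot cluster. For $\sigma\le\alpha$ this suffices, after passing from lines to hyperplanes. For $\sigma\ge\alpha$ we apply the two-ends Furstenberg inequality of Wang and Wu \cite{WW25}, which rests on \cite{OS23b,RW23}, alternately to $\mu$ and to $\nu$. The resulting recursion produces $\Lambda$. The splitting of scales used there is an entropy version of the one in \cite{OS23a}; see also \cite{CPZ25}. We reach higher dimensions by slicing, which was used for incidence problems in \cite{CS26}. The example for $p_*$ is adapted from Fu and Ren \cite{FR24}.

{\bf Notation.} $A\lesssim B$ means $A\le CB$, where $C$ may depend on the exponents, the Frostman constants and the fixed bounded set. $A\lessapprox B$ means $A\lesssim_\epsilon\delta^{-\epsilon}B$ for every $\epsilon>0$. We write $\|\mu\|$ for total mass, $\gamma$ for the invariant probability measure on $G(d,n)$, and $\pi_V$ for orthogonal projection.

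\section{Preliminaries on Frequency Decomposition}

\subsection{}
Let $g^\flat(x)$ be the average of $g$ over $\{V:V\perp x\}$. By polar coordinates,
\begin{equation}\label{polar}
\int g\,d\pi^y\mu=c_{d,n}\int g^\flat(x-y)\,|x-y|^{-n}\,d\mu(x).
\end{equation}
For an arbitrary $s$-Frostman measure with $s>n$, this formula defines $\pi^y\mu$ as a measure of mass $\lesssim1$. Mollifying $\mu$ preserves the Frostman condition, and the corresponding measures $\pi^y\mu$ converge weakly. By lower semicontinuity of norms and Fatou's lemma, we may assume that $\mu$ is smooth when proving upper bounds.

\subsection{}
Fix a large $N$. Take $\phi\in C_0^\infty(B(0,1))$ with $\int\phi=1$ and vanishing moments of orders $1,\dots,N$, and let $\phi_j=2^{jd}\phi(2^j\cdot)$. Then $\mu=\sum_{j\ge0}\mu_j$, where $\mu_0=\mu*\phi*\phi$ and
$$\mu_j=f_j*(\phi_j+\phi_{j-1}),\qquad f_j=\mu*(\phi_j-\phi_{j-1}),\qquad j\ge1.$$
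Whenever $j$ is present we write $\rho=2^{-j}$. The Frostman condition gives $|\pi^y\mu_0|\lesssim\|\mu\|$, and for $j\ge1$ and $|a|\le d$,
\begin{equation}\label{LP}
|\pi^y\mu_j|\lesssim\rho^{-\min\{n,d-s\}},\qquad\int|\hat f_j(\xi)|^2|\xi|^a\,d\xi\lesssim\rho^{s-d-a}\|\mu\|.
\end{equation}
The second bound follows from $\int_{|\xi|\le R}|\hat\mu|^2\lesssim R^{d-s}\|\mu\|$. Also, for $j\ge1$,
\begin{equation}\label{nu}
\int\min\{1,\rho/|y-y'|\}^t\,d\nu(y')\lesssim j\rho^t.
\end{equation}

\begin{lemma}\label{lem-L2}
For $j\ge1$ and any measurable family of sets $E_y\subset G(d,n)$,
$$\Big(\int\!\!\int_{E_y}|\pi^y\mu_j|\,d\gamma\,d\nu\Big)^2\lesssim\rho^{s-2n}\iint\gamma\{V\in E_y:|\pi_V(y-y')|\le4\rho\}\,d\nu(y)\,d\nu(y').$$
\end{lemma}

\begin{proof}
We have $|\pi^y\mu_j(V)|\lesssim\rho^{-n}\int_{|w-\pi_Vy|\le2\rho}|\pi_Vf_j(w)|\,dw$. Apply Cauchy--Schwarz in $(V,w)$, and use
$$\iint|\pi_Vf_j|^2\,dw\,d\gamma=c\int|\hat f_j|^2|\xi|^{n-d}\,d\xi\lesssim\rho^{s-n}.\qedhere$$
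\end{proof}

For a unit vector $e$ we have $\gamma\{|\pi_Ve|\le\Delta\}\lesssim\Delta^n$. So for $t\le n$, the lemma and \eqref{nu} give
\begin{equation}\label{decay}
\iint|\pi^y\mu_j|\,d\gamma\,d\nu\lesssim j^{1/2}\rho^{(s+t-2n)/2}.
\end{equation}

\section{$n\le d-2$}

Here we prove the positive statements in Theorem \ref{thm2}. We use repeatedly that, for $w\le R$, the part of a ball of radius $R$ within distance $w$ of a line has $\mu$-measure $\lesssim Rw^{s-1}$.

\subsection*{Proof of (i)}
Translate so that $y=0$. Since $d-n\ge2$, the linear Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{SW08} gives
$$\|\pi^0\mu_j\|_2^2=c\iint\mu_j(x)\,\mu_j(x')\,|x|^{-n}\dist(x',\R x)^{-n}\,dx'\,dx.$$
For a line $l$, the function $\dist(\cdot,l)^{-n}$ is locally integrable. Hence for $j\ge1$ the vanishing moments yield
$$\Big|\int\mu_j(x')\dist(x',l)^{-n}dx'\Big|\lesssim\int\frac{\rho^N\,d\mu(x')}{(\rho+\dist(x',l))^{n+N}}\lesssim\rho^{s-1-n}.$$
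Also $\int|\mu_j(x)||x|^{-n}dx\lesssim1$. With \eqref{LP} we get $\|\pi^0\mu_j\|_p^p\lesssim\rho^{s-1-n-(p-2)m}$ for $p\ge2$, and we sum in $j$.

\subsection*{Proof of (ii)}
By continuity of the exponents we may assume $s<n+1$. For a unit vector $e$ and $\Delta\le1$, \eqref{polar} and a dyadic decomposition in $|x|$ and $\dist(x,\R e)$ give
$$\int_{|\pi_Ve|\le\Delta}\pi^y\mu\,d\gamma\lesssim\int\min\Big\{\frac1{|x|},\frac\Delta{\dist(x,\R e)}\Big\}^nd\mu(y+x)\lesssim\Delta^{s-1}.$$
For large $\tau$ let $E_y=\{\pi^y\mu\ge\tau\}$ and $\beta=\int\gamma(E_y)\,d\nu$. Then
$$\gamma\{V\in E_y:|\pi_Ve|\le\Delta\}\lesssim\min\{\gamma(E_y),\Delta^{s-1}/\tau,\Delta^n\}\le\gamma(E_y)^a\tau^{-b}\Delta^t,$$
where $(a,b)=(1-\frac t{s-1},\frac t{s-1})$ if $t\le s-1$, and $(a,b)=(0,\frac{n-t}{n+1-s})$ otherwise.

For a small constant $c$, the terms $\pi^y\mu_j$ with $\rho^{-m}\le c\tau$ add up to at most $\tau/2$. So Lemma \ref{lem-L2}, \eqref{nu} and H\"older's inequality give
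$$\tau\beta\lesssim\sum_{\rho^{-m}>c\tau}\big(j\rho^{s+t-2n}\tau^{-b}\beta^a\big)^{1/2}.$$
Thus $\beta^{2-a}\lesssim_\epsilon\tau^{\epsilon-2-b-(s+t-2n)/m}$, and integration in $\tau$ proves (ii).

\subsection*{Comparison with \eqref{liu}}
It is enough to compare with $m$ replaced by $d-s$. In (i), the difference of the exponents times $(d-s)(n+t)$ is affine in $t$. It equals $n(n-1)$ at $t=0$ and $n(2d-s-n-2)>0$ at $t=n$. In (ii), for $t<n$, both cases reduce to
$$(n+1-s)\Big(2+\frac{s+t-2n}{d-s}\Big)<n+t,$$
which holds because $d-s\ge1$.

\section{Reduction to a Single Scale}

From here to the end of Section \ref{sec-slice} we assume the hypotheses of Theorem \ref{thm1}. We regard $\pi^y\mu$ as an even function of the direction $\theta\in S^{d-1}$ of the line $V^\perp$. Put
$$q_0=\frac\sigma\Lambda\,p_0'=1+\frac\sigma{\alpha\Lambda},\qquad M_\delta\mu(y,\theta)=\delta^{1-d}\mu\{x:\dist(x,y+\R\theta)\le\delta\}.$$

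\begin{prop}\label{prop-single}
If the supports of $\mu$ and $\nu$ are at distance $\gtrsim1$, then
\begin{equation}\label{single}
\int\|M_\delta\mu(y,\cdot)\|_{p_0}^{q_0}\,d\nu(y)\lessapprox\|\mu\|.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
First we remove the separation. For dyadic $r\ge\delta$, consider the part of $\mu$ at distance $\approx r$ from $y$. Cover $\R^d$ by cubes $Q$ of side $cr$, and let $\mu_Q$ be the restriction of $\mu$ to a corresponding annulus around $Q$. Rescaling \eqref{single} by $1/r$ gives
$$\int_Q\|M_\delta\mu_Q(y,\cdot)\|_{p_0}^{q_0}\,d\nu\lessapprox r^{\alpha q_0+t-s}\|\mu_Q\|,$$
and $\sum_Q\|\mu_Q\|\lesssim1$. The part of $\mu$ in $B(y,C\delta)$ contributes $O(\delta^{\alpha q_0+t-s})$ by the Frostman conditions. Now
$$\alpha q_0+t-s=\sigma/\Lambda-(1-\sigma)\ge0.$$
Indeed, either $\Lambda=u<\sigma$, or $\sigma>\frac12$ and $\sigma/\Lambda\ge\frac34$. Summing over $r$, the left side of \eqref{single} is $\lessapprox1$ for arbitrary supports.

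Since $|\pi^y\mu_j|\lesssim M_{4\rho}\mu(y,\cdot)$, the norm of $\pi^y\mu_j$ in $L^{q_0}(\nu;L^{p_0})$ is $O_\epsilon(\rho^{-\epsilon})$. Its norm in $L^\infty(\nu;L^1)$ is bounded, by \eqref{polar}. Its norm in $L^1(\nu;L^1)$ decays geometrically, by \eqref{decay}. By H\"older's inequality we can therefore sum in $j$ whenever $(1/p,1/q)$ is interior to the triangle with vertices $(1/p_0,1/q_0)$, $(1,0)$, $(1,1)$. The first two vertices lie on the curve $q=\frac\sigma\Lambda p'$. Monotonicity of the norms in $p$ and $q$ finishes the proof.
\end{proof}

To prove \eqref{single} it suffices to prove the following. Suppose $\tau\ge C\|\mu\|$, and that for each $y$ in a set $F$ we have $M_\delta\mu(y,\cdot)\ge\tau$ on a set $E_y$ of measure $\beta$. Then
\begin{equation}\label{weak}
(\tau\beta^{1/p_0})^{q_0}\,\nu(F)\lessapprox\|\mu\|.
\end{equation}
Indeed, $M_\delta\mu\le\delta^{1-d}\|\mu\|$. The values $\tau\lesssim\|\mu\|$ and $\beta\le\delta^{dp_0}$ contribute $O(\|\mu\|^{q_0})$ to \eqref{single}, and only $O(\log^2(1/\delta))$ dyadic pairs $(\tau,\beta)$ remain.

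\section{$\sigma\le\alpha$}

In this case $\Lambda=u$, and \eqref{weak} reads
\begin{equation}\label{weak1}
\tau^{1+\sigma/\alpha+\sigma/u}\,\beta^{1+\sigma/\alpha}\,\nu(F)\lessapprox\|\mu\|.
\end{equation}
After a dilation the supports are at distance at least $10$. Mollifying $\mu$ at scale $\delta$, we may assume $\pi^y\mu\ge\tau$ on $E_y$, with $\tau\lesssim\delta^{-u}$. Then for every unit vector $\omega$ and every $\Delta>0$,
\begin{equation}\label{band}
|\{\theta\in E_y:|\theta\cdot\omega|\le\Delta\}|\lesssim\tau^{-1}\mu\{x:|(x-y)\cdot\omega|\lesssim\Delta\}\lesssim\Delta^\alpha/\tau.
\end{equation}
Fix a small $\epsilon>0$ and $N\ge(d+1)/\epsilon$. We estimate $\int_F\int_{E_y}\pi^y\mu_j$ for $j\ge1$.

\subsection{Passing to hyperplanes}
Let $\varrho=\rho^{1-\epsilon}$. Let $S$ be convolution on $S^{d-1}$ with a smooth zonal probability kernel at scale $\varrho$, supported in a cap of radius $\varrho$. Put $g_y=(I-S)^d1_{E_y}$. The difference $1_{E_y}-g_y$ has $C^N$ norm $\lesssim\varrho^{-N-d}\beta$. By \eqref{polar}, the separation of the supports and the vanishing moments,
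\begin{equation}\label{error}
|\langle\pi^y\mu_j,1_{E_y}-g_y\rangle|\lesssim\rho^N\varrho^{-N-d}\beta\|\mu\|\le\rho\beta\|\mu\|.
\end{equation}

Let $\mathcal Fg(\omega)=\int_{S^{d-1}\cap\omega^\perp}g$ be the Funk transform, and let $c_y=|\mathcal Fg_y|$. On spherical harmonics of degree $l$, the multiplier of $\mathcal F$ is $O((1+l)^{-(d-2)/2})$, see \cite{Str81}, and that of $I-S$ is $O(\min\{1,\varrho l\})$. Hence $\mathcal F(I-S)^d$ has norm $O(\varrho^{(d-2)/2})$ on $L^2$.

On a cap $D$ of radius $\Delta\ge\varrho$, the function $c_y$ depends only on the part of $E_y$ in a band of width $O(\Delta)$. So \eqref{band} gives
\begin{equation}\label{cy}
\int c_y^2\lesssim\varrho^{d-2}\beta,\qquad\int_Dc_y^2\lesssim\varrho^{d-2}\Delta^\alpha/\tau.
\end{equation}
Finally, Fourier inversion gives
$$\pi^yf_j(\theta)=\int_{S^{d-1}\cap\theta^\perp}\Psi(\omega,y\cdot\omega)\,d\omega,\qquad\Psi(\omega,r)=\int_0^\infty\hat f_j(\lambda\omega)e^{2\pi i\lambda r}\lambda^{d-2}d\lambda.$$
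By Plancherel and \eqref{LP}, $\|\Psi\|_2^2\lesssim\rho^{3-d-u}\|\mu\|$.

\subsection{Good directions}
Call $e\in S^{d-1}$ \emph{good for $y$} if
$$\int_{|\omega\cdot e|\le\Delta}c_y(\omega)^2\,d\omega\le Cj\varrho^{d-2}\Delta^\alpha/\tau\quad\text{for all dyadic }\Delta\in[\varrho,1].$$
Fix $\omega_0$ and choose a unit vector $e\perp\omega_0$ at random. The probability that $|\omega\cdot e|\le\Delta$ is $\lesssim\min\{1,\Delta/|\omega\wedge\omega_0|\}$. By \eqref{cy} and $\alpha<1$, the expectation of the left side above is $\lesssim\varrho^{d-2}\Delta^\alpha/\tau$. So if $C$ is large, at least half of the unit vectors orthogonal to any given $\omega_0$ are good for $y$.

Let $k(y,e)$ be the indicator of goodness, and let $d(\omega,e)$ be the invariant measure on orthonormal pairs. For $\omega\perp e$, the number $y\cdot\omega$ depends only on $\pi_{e^\perp}y$. Therefore $B_j=|\int_F\langle\pi^y\mu_j,g_y\rangle\,d\nu|$ is at most a constant times
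$$\rho^{1-d}\iint_{w\in e^\perp,\,|w|\lesssim1}|\Psi(\omega,w\cdot\omega)|\int_{F\cap\{|\pi_{e^\perp}y-w|\le2\rho\}}c_y(\omega)k(y,e)\,d\nu(y)\,dw\,d(\omega,e).$$
By Cauchy--Schwarz and $2c_yc_{y'}\le c_y^2+c_{y'}^2$,
$$B_j^2\lesssim\|\Psi\|_2^2\,\rho^{1-d}\int_F\int_F\int_{|\pi_{e^\perp}(y-y')|\le4\rho}c_y(\omega)^2k(y,e)\,d(\omega,e)\,d\nu(y')\,d\nu(y).$$

Put $\Delta=\min\{1,\rho/|y-y'|\}\gtrsim\rho$. In the inner integral, $\pm e$ lies in a cap of radius $O(\Delta)$. If the integral is nonzero, this cap contains a good $e_0$, and all relevant $\omega$ satisfy $|\omega\cdot e_0|\lesssim\Delta$. For each $\omega$, the relevant $e$ have measure $\lesssim\Delta^{d-2}$. Hence the inner integral is
$$\lesssim\Delta^{d-2}\varrho^{d-2}\min\{\beta,\,j(\Delta+\varrho)^\alpha/\tau\}\lesssim\rho^{d-2-C\epsilon}\beta^{1-\sigma/\alpha}\tau^{-\sigma/\alpha}\Delta^t.$$
By \eqref{nu},
$$B_j^2\lesssim\rho^{\sigma-u-C\epsilon}\,\|\mu\|\,\beta^{1-\sigma/\alpha}\tau^{-\sigma/\alpha}\,\nu(F).$$

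\subsection{Summation}
The term $j=0$, the terms with $\rho^{-u}\le c\tau$, and the errors \eqref{error} account for at most half of $\int_F\int_{E_y}\pi^y\mu\ge\tau\beta\nu(F)$. Since $\sigma>u$, summing the remaining $B_j$ gives
$$(\tau\beta\nu(F))^2\lesssim\delta^{-C\epsilon}\tau^{1-\sigma/u}\,\|\mu\|\,\beta^{1-\sigma/\alpha}\tau^{-\sigma/\alpha}\,\nu(F).$$
This is \eqref{weak1}.

\section{$\sigma\ge\alpha$ in the Plane}\label{sec-plane}

Now $d=2$, $s=1+\alpha$ and $t=\sigma\ge\alpha$. In this section the Frostman conditions are used only for radii $r\ge\delta$. Lines are identified with pairs (slope, intercept) in a bounded set.

\subsection{The two-ends inequality}
We state \cite[Theorem 1.5]{WW25} after point-line duality. For $0<\kappa<2$ let $\kappa^*=\min\{\kappa,2-\kappa\}$.

\begin{thm}[Wang--Wu]\label{WW}
Let $0<\epsilon_2<\epsilon_1<1$. Let $\mathcal P$ be a bounded $\varrho$-separated set with $\#(\mathcal P\cap B(x,r))\lesssim(r/\varrho)^\kappa$ for all $r\ge\varrho$. For each $P\in\mathcal P$, let $\mathcal L_P$ be a set of at least $M$ lines from the $\varrho$-grid that pass within $O(\varrho)$ of $P$. Suppose that each slope interval of length $\varrho^{\epsilon_1}$ contains $\lesssim\varrho^{\epsilon_2}\#\mathcal L_P$ of these lines, and that each slope interval of length $r\in[\varrho,1]$ contains at most $\Gamma(r/\varrho)^{\kappa^*}$ of them. Then for every $\epsilon>0$,
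$$\#\bigcup_P\mathcal L_P\gtrsim_{\epsilon,\epsilon_1,\epsilon_2}\varrho^{\epsilon+\kappa\epsilon_1/2}\,(M\varrho^\kappa/\Gamma)^{1/2}\,M\,\#\mathcal P.$$
\end{thm}

We work along a sequence $\delta\to0$. Logarithms, entropy $H$ and mutual information $I$ are taken to base $1/\delta$. We suppress additive errors $o(1)$ in these quantities, and factors $\delta^{o(1)}$ in probabilities. For a point or a line $L$, we write $L_z$ for the dyadic square of side $\approx\delta^z$ that contains it.

\begin{lemma}\label{lem-ent}
Let $w>0$, and let $k\ge0$ be continuous on $[0,w]$ and positive on $(0,w]$. Let $P$ be a discrete random point in a bounded set, and $L$ a random line passing within $O(\delta^w)$ of $P$. Suppose that for $0\le z\le w$, all discs $B$ of radius $\delta^z$ and all intervals $D$ of length $\delta^z$ satisfy
$$\P(P\in B)\le\delta^{\kappa z-c},\qquad\P(\operatorname{slope}L\in D\mid P)\le\delta^{k(z)}.$$
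Then
$$I(L_w;P)\ge\min\{\kappa,1\}\,w-c-\tfrac12\max_{0\le z\le w}(\kappa^*z-k(z)).$$
\end{lemma}

\begin{proof}
The left side is the mean of $\iota=\log(\P(L_w\mid P)/\P(L_w))$, whose negative part has mean $o(1)$. So it suffices to show that every event of probability $\gtrsim1$ contains an outcome where $\iota$ is at least the right side.

By pigeonholing, pass to a subevent of probability $\gtrapprox1$ on which $\P(L_w\mid P)\approx1/M$ and $\P(L_w)\approx1/M'$. At most $O(M')$ values of $L_w$ occur in it. A set of points $P$ of probability $\gtrapprox1$ have $\gtrapprox M$ such values each, and $\lessapprox M\delta^{k(z)}$ of these lie in any slope interval of length $\delta^z$.

Put $\varrho=\delta^w$. Among these points choose a maximal subset $\mathcal P$ with at most $\lceil(r/\varrho)^\kappa\rceil$ points in each dyadic square of side $r\ge\varrho$. The maximal saturated squares are disjoint and cover all the points. The hypothesis on $P$ therefore gives $\#\mathcal P\gtrapprox\delta^{c-\kappa w}$.

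Since $k(\epsilon_1w)>0$, Theorem \ref{WW} applies for every $\epsilon_1>0$, with $\Gamma\lessapprox M\max_z\delta^{k(z)+\kappa^*(w-z)}$. Letting $\epsilon_1\to0$, we get
$$\log(M'/M)\ge\tfrac12\kappa w-c+\tfrac12\min_z\big(k(z)+\kappa^*(w-z)\big).$$
This is the claim, because $\frac12(\kappa+\kappa^*)=\min\{\kappa,1\}$.
\end{proof}

\subsection{A random configuration}
Split the supports into boundedly many small pieces and rotate, so that all lines joining them have bounded slope. Suppose that \eqref{weak} fails by a fixed power of $\delta$ along a sequence $\delta\to0$. Since $\tau\le\|\mu\|/\delta$, all quantities in \eqref{weak} then lie between two fixed powers of $\delta$. Along a subsequence we may write
$$\tau=\delta^{-a_0},\qquad\beta=\delta^b,\qquad\nu(F)=\delta^c.$$

Choose $y$ according to $\nu|_F$, and $\theta$ uniformly in $E_y$. Let $L$ be the line of the $\delta$-grid nearest to $y+\R\theta$. Given $L$, choose $x$ independently of $y$, according to $\mu$ restricted to the $C\delta$-neighbourhood of $L$. This neighbourhood has mass at least $\tau\delta$. Let $X,Y$ be the corners of the dyadic $\delta$-squares containing $x,y$, and let $Q_X$ be the first of these squares. Then
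\begin{equation}\label{cond}
\P(L\mid Y)\lesssim\delta/\beta,\qquad\P(X\mid L)\le\mu(Q_X)/(\tau\delta).
\end{equation}

Next we make the configuration uniform. Let $z$ run over $\frac1m\Z\cap[0,1]$, where $m\to\infty$ slowly. By pigeonholing, there is an event of probability $p_1\ge\delta^{o(1)}$ on which $\mu(Q_X)$ is constant up to a factor $2$, and so is the probability of the value taken by each of $X$, $Y$, $(X,L_z)$, $(Y,L_z)$. Repeatedly delete from this event any such value that retains less than a fraction $p_1/(10m+20)$ of its original probability. At most $p_1/2$ is lost in total. From now on we condition on what remains.

Each of the listed variables is now uniform up to $\delta^{o(1)}$. In particular $\mu(Q_X)=\delta^{c^*}\P(X)$ for some $c^*$, and $\delta^{c^*}\lessapprox\|\mu\|$. For discs $B$ of radius $r\ge\delta$,
\begin{equation}\label{frost}
\P(X\in B)\le\delta^{-c^*}r^s,\qquad\P(Y\in B)\le\delta^{-c}r^t.
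\end{equation}
The new law has density at most $\delta^{-o(1)}$ with respect to the old one, so we still have $I(X;Y\mid L)=0$.

Along a further subsequence, the following converge to nondecreasing Lipschitz functions on $[0,1]$:
\begin{align*}
h(z)&=H(L_z\mid Y),&G(z)&=I(L_z;Y),\\
h^*(z)&=H(L_z\mid X),&G^*(z)&=I(L_z;X).
\end{align*}
By uniformity, $\P(L_z\mid Y)=\delta^{h(z)}$ and $\P(L_z\mid X)=\delta^{h^*(z)}$ at all attained values. Put
$$a(z)=z-G^*(z),\qquad J=G^*(1)-h(1).$$
From \eqref{cond} and the nonnegativity of relative entropy, $h(1)\ge1-b$ and $H(X\mid L)\ge H(X)+a_0+c^*-1$. That is,
\begin{equation}\label{data}
J\le b-a(1),\qquad a(1)\ge a_0+c^*.
\end{equation}

The supports are separated, so $X$ and $Y$ determine $L$ up to $O(1)$ choices. Hence
$$H(L\mid Y,L_z)=H(X\mid Y,L_z)-H(X\mid Y,L)\le I(L;X\mid L_z).$$
Since $h+G=h^*+G^*$, it follows that
\begin{equation}\label{J}
G^*(z)-h(z)=G(z)-h^*(z)\le J,\qquad0\le z\le1.
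\end{equation}
In particular $J\ge0$. Set $\bar z=(J+c^*)/\alpha$ and $\ell=(J+c)/t$. We shall prove
\begin{equation}\label{goal}
a(1)\le c^*+u\bar z+\Lambda\ell.
\end{equation}
This suffices. Let $\lambda=u/\alpha+\Lambda/t$, so that $1+\lambda=1/\alpha+\Lambda/t$. Then \eqref{data} and \eqref{goal} give $(1+\lambda)a_0-\lambda b\le\frac\Lambda t(c-c^*)$. Equivalently, $q_0(a_0-b/p_0)-c\le-c^*$, which contradicts the failure of \eqref{weak}.

\subsection{Three inequalities}
By \eqref{frost}, a strip of width $\delta^z$ contains $X$ with probability at most $\delta^{\alpha z-c^*}$. So $G^*(z)\ge\alpha z-c^*$, and with \eqref{J},
\begin{equation}\label{triv}
a(z)\le c^*+uz,\qquad h(z)\ge z-a(z)-J\ge\alpha(z-\bar z).
\end{equation}
Thus we may assume $\bar z<1$. Let $z_0\le\bar z$ be the largest zero of $h$, and let $z_1$ be the largest zero of $h^*$. From now on $x,y$ denote real numbers.

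\begin{lemma}\label{lem-three}
For $z_1\le w\le1$,
\begin{equation}\label{I}
a(w)\le c^*+\tfrac12uz_1+\tfrac12\max_{z_1\le z\le w}(uz-h^*(z)).
\end{equation}
For $x,y\ge0$ with $z_0+x+y\le1$, and with $G_x=G(z_0+x)-G(z_0)$,
\begin{align}
G_x&\ge\alpha x-\tfrac\alpha t(c+G(z_0))-\tfrac12\max_{0\le z\le x}(\alpha z-h(z_0+z)),\label{II}\\
G(z_0+x+y)&\ge t(x+y)-c-G_x-\tfrac12\max_{0\le z\le y}(tz-h(z_0+z)).\label{III}
\end{align}
\end{lemma}

\begin{proof}
Given $L_{z_1}$, the point $X$ lies in a strip of width $O(\delta^{z_1})$. Stretch this strip vertically to unit width. The preimage of a $\delta^z$-disc is covered by $O(\delta^{-z_1})$ discs of radius $\delta^{z+z_1}$. So, conditionally on $L_{z_1}$, Lemma \ref{lem-ent} applies with $\kappa=s$, with $k(z)=h^*(z_1+z)$, and with constant $c^*-\alpha z_1-\log\P(L_{z_1})$. The mean of this constant is $c^*-\alpha z_1+G^*(z_1)$. Averaging gives
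$$G^*(w)-G^*(z_1)\ge w-z_1-c^*+\alpha z_1-G^*(z_1)-\tfrac12\max_{z\le w-z_1}(uz-h^*(z_1+z)),$$
which is \eqref{I}.

Similarly, condition on $L_{z_0}$ and stretch. Let $\tilde Y,\tilde L$ be the images of $Y,L$. The preimage of a $\delta^z$-disc lies in a disc of radius $O(\delta^z)$. So its conditional probability is at most $\min\{1,v\}\le v^{\alpha/t}$, where $v=\delta^{tz-c}/\P(L_{z_0})$. Since $H(L_{z_0})=G(z_0)$, Lemma \ref{lem-ent} with $\kappa=\alpha$ gives \eqref{II}.

For \eqref{III}, put
$$Q=(L_{z_0},\tilde Y_x),\qquad f=H(\tilde Y_x\mid L_{z_0}),\qquad g=I(L_{z_0+x};\tilde Y_x\mid L_{z_0})\le G_x.$$
We claim that $f\le2g$. Take two copies of $\tilde L$ that are independent given $Q$. For every $\epsilon>0$ we have $h(z_0+\epsilon)>0$, so their slopes differ by at least $\delta^\epsilon$ with probability $1-o(1)$. In that event the two lines, known to accuracy $\delta^x$, determine $\tilde Y_x$ up to $O(\delta^{-2\epsilon})$ choices. By conditional independence, the pair carries information at most $2g$ about $\tilde Y_x$. Hence $f\le2g+2\epsilon$, as claimed.

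Now condition on $Q$, and magnify the square $\tilde Y_x$ to unit size. A $\delta^z$-disc has conditional probability at most $\delta^{t(x+z)-c}/\P(Q)$. Slopes are unchanged, and the magnified line is determined to accuracy $\delta^y$ by $Q$ and $L_{z_0+x+y}$. Lemma \ref{lem-ent} with $\kappa=t$ gives
$$I(L_{z_0+x+y};Y\mid Q)\ge t(x+y)-c-H(Q)-\tfrac12\max_{0\le z\le y}(tz-h(z_0+z)).$$
Here $H(Q)=G(z_0)+f$. By the chain rule,
$$G(z_0+x+y)\ge G(z_0)+g+I(L_{z_0+x+y};Y\mid Q).$$
As $f-g\le g\le G_x$, we obtain \eqref{III}.
\end{proof}

\subsection{Proof of \eqref{goal}}
Let $\eta=\bar z-z_0\ge0$. Since $h(z_0)=0$,
\begin{equation}\label{Gz0}
G(z_0)\ge G^*(z_0)\ge\alpha z_0-c^*=J-\alpha\eta.
\end{equation}
Take $y=0$ in \eqref{III} and use $t\ge\alpha$. For $z\ge z_0$ we get $2G(z)\ge t(z-\bar z)-c+J$. By \eqref{J}, therefore, $h^*(z)\ge\frac t2(z-\bar z-\ell)$. In particular $z_1\le\bar z+\ell$.

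If $t\ge2u$, it follows that $uz-h^*(z)\le u(\bar z+\ell)$ for all $z$, and \eqref{I} gives \eqref{goal}. So assume $\alpha\le t<2u$.

Put $z_2=\max\{z_0,z_1\}$ and $x_1=z_2-z_0$. Note that $G(z_1)\le J$ by \eqref{J}. We have
\begin{equation}\label{x1}
x_1-\eta\le\ell,\qquad G_{x_1}\le\alpha\eta,\qquad x_1-\ell\le\big(\tfrac32-\tfrac\alpha t\big)\eta.
\end{equation}
The first inequality is $z_2\le\bar z+\ell$, and the second follows from \eqref{Gz0}. For the third we may assume $z_2=z_1$. By \eqref{triv} the maximum in \eqref{II} is at most $\alpha\eta$, so
$$\alpha x_1\le\alpha\ell+\big(1-\tfrac\alpha t\big)(J-G(z_0))+\tfrac12\alpha\eta,$$
and we apply \eqref{Gz0} again.

For $0\le w\le1-\bar z$ let $A(w)=a(\bar z+w)-c^*-u\bar z$. By \eqref{triv},
$$A(w)\le uw,\qquad h(\bar z+w)\ge w-A(w).$$
Recall that $\zeta_1=1+t-2u$. Let $W(y)=\sup_{0\le w\le y}(A(w)-\zeta_1w)_+$, with $W(y)=0$ for $y<0$.

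Suppose $\bar z+w\ge z_2$. Apply \eqref{III} with $x=x_1$, and substitute $z=\eta+w'$ in the maximum. Together with \eqref{J} and \eqref{x1}, this gives
$$h^*(\bar z+w)\ge t(w-\ell)+\big(\tfrac t2-\alpha\big)\eta-\tfrac12\max_{-\eta\le w'\le w-x_1}\big(tw'-h(\bar z+w')\big).$$
In this range $(u-t)w\le(u-t)(x_1+w')$. Moreover $(2u-t)w'-h(\bar z+w')$ is nonpositive for $w'\le0$, and is at most $A(w')-\zeta_1w'$ for $w'\ge0$. Hence
$$uw-h^*(\bar z+w)\le t\ell-(t-u)x_1+\big(\alpha-\tfrac t2\big)\eta+\tfrac12W(w-x_1).$$
Insert this in \eqref{I}, using $h^*\ge0$ on $[z_1,z_2]$, and use $A(w)\le uw$ when $\bar z+w\le z_2$. For all $w$ we obtain
$$A(w)\le\max\Big\{u(x_1-\eta),\ ux_1+\tfrac t2(\ell-x_1)-\tfrac12\big(u+\tfrac t2-\alpha\big)\eta+\tfrac14W(w-x_1)\Big\}.$$

With $x=\min\{x_1,\ell\}$, this implies
\begin{equation}\label{rec}
A(w)\le ux+\tfrac t2(\ell-x)+\tfrac14W(w-x).
\end{equation}
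For $x_1\le\ell$ this is clear, since $u+\frac t2\ge t\ge\alpha$. For $x_1>\ell$ it follows from \eqref{x1} and
$$(2u-t)\big(\tfrac32-\tfrac\alpha t\big)-\big(u+\tfrac t2-\alpha\big)=-2(t-u)\big(1-\tfrac\alpha t\big)\le0.$$

Finally let $T(\zeta)=\sup_w(A(w)-\zeta w)_+$. It vanishes for $\zeta\ge u$. For $0\le\zeta<u$, use $A(w)\le uw$ when $w\le x$, and \eqref{rec} when $w\ge x$. This gives
$$T(\zeta)\le(u-\zeta)x+\tfrac t2(\ell-x)+\tfrac14T(4\zeta+\zeta_1).$$
Iterating from $\zeta_0=0$,
$$T(0)\le\Lambda x+\tfrac t2(\ell-x)\sum_{i:\,\zeta_i<u}4^{-i}.$$
If $\zeta_1\ge u$, the sum equals $1$, and $\frac t2<u$. Otherwise $3u>1+t\ge2t$, so $\frac t2\cdot\frac43<u$. In both cases $T(0)\le\Lambda\ell$. This proves \eqref{goal}, and hence Proposition \ref{prop-single} in the plane.

\section{$\sigma\ge\alpha$ in Higher Dimensions}\label{sec-slice}

Let $d\ge3$ and $\vartheta=p_0/q_0=(\Lambda/\sigma)/(u/\alpha+\Lambda/\sigma)$. We claim that $\vartheta\le\frac12$, that is, $\Lambda\le u\sigma/\alpha$. This is clear if $\Lambda=u$. Otherwise $u>\alpha$, and \eqref{Lambda} gives $\Lambda-u\le\frac13(\sigma-\alpha)$, which suffices.

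For $U\in G(d,2)$, $z\in U^\perp$ and a measure $m$, let $m_{U,z}$ be $\delta^{2-d}$ times the projection to $U$ of the restriction of $m$ to $\{|\pi_{U^\perp}x-z|\le2\delta\}$. Then $\int\|m_{U,z}\|\,dz\approx\|m\|$. Define
$$K_\mu(x,U)=\sup_{r\ge\delta}r^{-1-\alpha}\delta^{2-d}\mu\{x'\in B(x,r):\dist(x'-x,U)\le4\delta\},$$
and define $K_\nu$ likewise, with $r^{-\sigma}$ in place of $r^{-1-\alpha}$. If we restrict $\mu$ to $\{K_\mu(\cdot,U)\le K\}$, all its slices are $(1+\alpha)$-Frostman at radii $r\ge\delta$, with constant $O(K)$. The same holds for $\nu$, with exponent $\sigma$.

Fix $x$ and $\theta$, and choose $U\ni\theta$ at random. Then
\begin{multline*}
\E\,\delta^{2-d}\mu\{x'\in B(x,r):\dist(x'-x,U)\le4\delta\}\\
\lesssim\int_{B(x,r)}\dist(x',x+\R\theta)^{2-d}\,d\mu(x')\lesssim r^{1+\alpha},
\end{multline*}
because $s-1>d-2$. Summing over dyadic $r$, we get $\E K_\mu(x,U)\lesssim\log(1/\delta)$. Let $\mu^U$ be the restriction of $\mu$ to $\{K_\mu(\cdot,U)\le C\log(1/\delta)\}$. By Markov's inequality,
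$$M_\delta\mu(y,\theta)\le2\,\E_{U\ni\theta}\,M_\delta\mu^U(y,\theta).$$

For unrestricted random $U$, the bound $\int_{B(y,r)}|y-y'|^{2-d}d\nu(y')\lesssim r^\sigma$ similarly gives $\E K_\nu(y,U)\lessapprox1$. For dyadic $K\ge1$, let $\nu^{U,K}$ be the restriction of $\nu|_F$ to $\{K\le1+K_\nu(\cdot,U)<2K\}$. Only $O(\log(1/\delta))$ values of $K$ occur, and $\E\|\nu^{U,K}\|\lessapprox\nu(F)/K$.

If $\theta\in U$ and $|\pi_{U^\perp}y-z|\le\delta$, then $M_\delta\mu^U(y,\theta)$ is at most the planar quantity $M_\delta\mu^U_{U,z}(\pi_Uy,\theta)$. Apply Jensen's inequality, and then the result of Section \ref{sec-plane} together with H\"older's inequality on each slice:
\begin{align*}
\tau^{p_0}\beta\,\nu(F)&\lesssim\sum_K\E\int_{U^\perp}\int\|M_\delta\mu^U_{U,z}(y,\cdot)\|_{p_0}^{p_0}\,d\nu^{U,K}_{U,z}(y)\,dz\\
&\lessapprox\sum_K\E\int_{U^\perp}\big(K\|\mu^U_{U,z}\|\big)^\vartheta\,\|\nu^{U,K}_{U,z}\|^{1-\vartheta}\,dz\\
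&\lessapprox\sum_KK^{2\vartheta-1}\|\mu\|^\vartheta\,\nu(F)^{1-\vartheta}.
\end{align*}
Since $\vartheta\le\frac12$, this is \eqref{weak}. The proof of Theorem \ref{thm1}(a) is complete.

\section{Examples}

\subsection{Necessity of $p\le p_*$}
We start in the plane. For a large integer $N$ let
$$\Delta=N^{-1/\alpha},\qquad r=N^{-1/\sigma},\qquad\delta=\Delta r,\qquad M=\lceil r^{-\alpha}\rceil.$$
Let $y_i=(i/N,i/N)$ for $1\le i\le N$. Let $\nu$ be the uniform probability measure on the rectangles $R_i=y_i+[0,r]\times[0,\delta]$. A disc of radius $\varrho$ has measure $\lesssim\varrho$ if $\varrho\ge1/N$, and $\lesssim r^\sigma\min\{1,\varrho/r\}$ otherwise. So $\nu$ is $\sigma$-Frostman.

For $1\le j\le M$, let $T_{ij}$ be the part, over $3\le x_1\le4$, of the $10\delta$-neighbourhood of the line through $y_i$ with slope $j\Delta/M$. Put $\mu=\delta^{-u}\sum1_{T_{ij}}$. A disc of radius $\varrho\in[\delta,1]$ meets $O(1+\varrho M/\Delta)$ tubes if $\varrho\le\Delta$, and $O(M(1+\varrho N))$ tubes otherwise. Both numbers are $O((\varrho/\delta)^\alpha)$. So $\mu$ is $(1+\alpha)$-Frostman.

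If $y\in R_i$, every line through $y$ with slope within $\delta$ of $j\Delta/M$ runs along $T_{ij}$. Since $M\approx\delta^{-\alpha^2/(\alpha+\sigma)}$,
\begin{equation}\label{blow}
\|\pi^y\mu\|_p^p\gtrsim\delta^{-up}\,M\delta\approx\delta^{-u(p-p_*)}\quad\text{for all }y\in\operatorname{supp}\nu.
\end{equation}
In $\R^d$, multiply $\mu$ and $\nu$ by Lebesgue measure on $[-10,10]^{d-2}$ and $[0,1]^{d-2}$ respectively. The new measures are $s$- and $t$-Frostman, and \eqref{blow} persists.

To construct $F$, fix $p>p_*$, and trim the support of $\nu$ so that it is a union of $\delta$-cubes. Let $F_0$ be a cube. Suppose $F_i$ is a finite union of cubes of side $r_i$. Put a similar copy of $\operatorname{supp}\nu$ in each of them, to obtain $F_{i+1}$. Let $\mu^{(i)}$ be the sum of the corresponding copies of $\mu$, normalized to have Frostman constant at most $2^{-i}$. The normalization can be chosen independently of $\delta$. So for small $\delta$ we have $\|\pi^y\mu^{(i)}\|_p\ge i$ on $F_{i+1}$, and $r_{i+1}\le2^{-(i+1)^2}$.

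Then $\sum_i\mu^{(i)}$ is $s$-Frostman, and its projection from any point of $F=\bigcap F_i$ is not in $L^p$. The natural measure on $F$ gives mass at most $C^{i+1}\varrho^t$ to balls of radius $\varrho\in[r_{i+1},r_i]$. Hence $\dim_{\mathcal H}F\ge t$.

\subsection{The other necessary conditions}
Let $d-1\le s<d$, with $u,\alpha$ as before, and let $n$ be arbitrary. Take $\lceil\delta^{-\alpha}\rceil$ equally spaced hyperplanes containing $\R^{d-2}$. Let $H_j$ be their $10\delta$-neighbourhoods, restricted to a large ball and to points at distance between $1$ and $2$ from $\R^{d-2}$. Then $\mu=\delta^{-u}\sum1_{H_j}$ is $s$-Frostman.

If $y$ is within $\delta$ of $[0,1]^{d-2}$, then $\pi^y1_{H_j}\gtrsim1$ on a set of measure $\gtrsim\delta^{d-n}$. Since $\|\sum f_j\|_p^p\ge\sum\|f_j\|_p^p$ for $f_j\ge0$,
$$\|\pi^y\mu\|_p^p\gtrsim\delta^{d-n-\alpha-up}.$$
For $n\le d-2$, taking $\nu$ uniform on $[0,1]^{d-2}$ gives the sharpness in Theorem \ref{thm2}(i).

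For $n=d-1$, let $\nu$ be uniform on the $\delta$-neighbourhood of $[0,1]^{d-2}$, with mass $\delta^\sigma$. It is $t$-Frostman, and the left side of \eqref{main} is $\gtrsim\delta^{\sigma-uq/p'}$. This completes the proof of Theorem \ref{thm1}(b).

\section{The Range $3s+t<4d-3$}\label{sec-rest}

Here $\alpha<u<\sigma$. So $\Lambda-u\le\frac13(2u-1)$ and $\sigma(u/\alpha+u/\sigma)^2\ge u/\alpha^2$. Therefore
$$p_*-p_0\le\frac{\Lambda-u}{\sigma(u/\alpha+u/\sigma)^2}\le\frac{(2u-1)(1-u)^2}{3u}\le\frac2{81}<\frac1{40}.$$
It is natural to conjecture that Corollary \ref{cor} holds in this range too. That would give the hypothesis of the next proposition.

\begin{prop}
Let $d=2$ and $t=1$. Suppose that for $s$ arbitrarily close to $1$, \eqref{main} holds with some $p>1$ and $q=p'$. Then for every $\epsilon>0$, all large $N$, and all $b_1,\dots,b_{N^2}\in[0,1]$, at least one of the sets
$$\Big\{b_i-\frac jN\cdot\frac i{N^2}:1\le i\le N^2\Big\},\qquad0\le j\le N,$$
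cannot be covered by $N^{2-\epsilon}$ intervals of length $N^{-2}$.
\end{prop}

\begin{proof}
Suppose that all of them can be so covered, for arbitrarily large $N$. Fix an admissible $s$ with $\alpha=s-1$ small compared with $\epsilon$. Put $\rho=N^{-2}$, $\delta=\rho^2$ and $h=\lceil\delta^{-\alpha}\rceil$.

Let $\nu$ spread mass $\delta$ over the $\delta$-disc around each point $\rho(y_1,y_2)$, where $y_1\in\frac hN\Z\cap[0,\frac12]$ and $y_2\in\frac hN\Z\cap[\frac12,1]$. Then $\nu$ is $1$-Frostman, and $\|\nu\|\approx\rho/h^2$.

For $m\in\frac1h\Z\cap(0,1]$ and $i\le N^2$, let $\mu$ spread mass $\rho/h$ uniformly over the points
$$(1+v)^{-1}(1,m+\rho b),\qquad|v-i\rho|\le\rho,\quad|b-b_i|\le\rho.$$
Its density is $\lesssim\delta^{\alpha-1}$, and a disc of radius $r\ge\delta$ has mass $\lesssim(1+rh)r/h\lesssim r^s$. So $\mu$ is $s$-Frostman, with mass $1$.

The line from such a point to $\rho(y_1,y_2)+O(\delta)$ has slope
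$$m+\rho\big(b_i-(1+i\rho)(y_2-my_1)\big)+O(\delta),$$
and $y_2-my_1\in\frac1N\Z\cap[0,1]$. Hence for $y\in\operatorname{supp}\nu$, the support of $\pi^y\mu$ has measure $\lesssim hN^{2-\epsilon}\delta$. By H\"older's inequality,
$$\int\|\pi^y\mu\|_p^{p'}\,d\nu\gtrsim\frac\rho{h^3N^{2-\epsilon}\delta}\approx N^{\epsilon-12\alpha}\to\infty,$$
a contradiction.
\end{proof}

The conclusion says that a family of lines containing every slope cannot have small sections at all the heights of a long arithmetic progression. This is a discretized problem of arithmetic Kakeya type; see \cite{GR19} for that conjecture and its variants. We do not know how to prove it unconditionally.

\end{document}
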